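\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The exact order of non-signalling violations]{The exact order of non-signalling violations, and when quantum mechanics attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the largest non-signalling violation of a bipartite Bell inequality for all numbers of inputs and outputs, both for games and for general inequalities. We then compare it with the largest quantum violation. For games with $N$ inputs and arbitrarily many outputs, both are exactly $N^2/(2N-1)$. In particular, quantum violations can be linear in the number of inputs. We show that $O(N^{6+\delta})$ outputs suffice for a linear quantum violation and that $\Omega(N^2)$ outputs are necessary.
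\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem \cite{Bell} shows that measurements on entangled systems can produce statistics with no classical explanation, although they do not allow any communication. This raises two quantitative questions. How far from classical can the statistics be if the absence of communication is the only constraint? And how much of that distance does quantum mechanics cover?

Suppose that Alice receives an input $x\in[N_1]=\{1,\dots,N_1\}$ and returns an output $a\in[K_1]$, while Bob receives $y\in[N_2]$ and returns $b\in[K_2]$. All four numbers are assumed to be at least $2$. The experiment is described by a family $P=(P(a,b|x,y))$ of probability distributions, one for each pair $(x,y)$. We call $P$ \emph{non-signalling} if the marginal $p_x(a)=\sum_bP(a,b|x,y)$ does not depend on $y$ and the marginal $q_y(b)=\sum_aP(a,b|x,y)$ does not depend on $x$. It is \emph{quantum} if
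$$P(a,b|x,y)=\langle\psi|E_x^a\otimes F_y^b|\psi\rangle$$
for a unit vector $\psi$ in a tensor product of two Hilbert spaces and POVMs $(E_x^a)_a$, $(F_y^b)_b$. It is \emph{classical} if it is a convex combination of deterministic strategies $x\mapsto a_x$, $y\mapsto b_y$. The corresponding sets satisfy $\cL\subset\cQ\subset\NS$.

For a real tensor $M=(M_{x,y}^{a,b})$ and $\mathcal A\in\{\cL,\cQ,\NS\}$, put
$$\omega_{\mathcal A}(M)=\sup_{P\in\mathcal A}|\langle M,P\rangle|,\qquad \langle M,P\rangle=\sum_{x,y,a,b}M_{x,y}^{a,b}P(a,b|x,y).$$
Tensors with non-negative coefficients are, up to normalization, two-prover one-round games. The largest violations for general tensors and for games are
$$LV_{\mathcal A}=\sup_M\frac{\omega_{\mathcal A}(M)}{\omega_{\cL}(M)}\qquad\text{and}\qquad LV^+_{\mathcal A}=\sup_{G\geq0}\frac{\omega_{\mathcal A}(G)}{\omega_{\cL}(G)},$$
where the denominators are required to be non-zero. We write $LV_{\mathcal A}(N,K)$ and $LV^+_{\mathcal A}(N,K)$ when each party has $N$ inputs and $K$ outputs.

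Amr, Palazuelos and Villanueva \cite{APV} proved that
\begin{equation}\label{old}
LV^+_{\NS}(N,K)\leq\min\{N,K\},\qquad LV_{\NS}(N,K)=O\big(\min\{N,\sqrt{NK}\}\big),
\end{equation}
and that $LV^+_{\NS}(n,n)=\Omega(n/\log n)$. Our first result gives the true order in every scenario. Logarithms are natural, and $\asymp$ denotes equality up to universal constant factors.

\begin{theorem}\label{thm:NS}
Let $N=\min\{N_1,N_2\}$ and $K=\min\{K_1,K_2\}$. If $N\leq K\log K$, then
$$LV^+_{\NS}\asymp LV_{\NS}\asymp\frac{N}{\log K}\,\log\frac{eK\log K}{N}.$$
If $N\geq K\log K$, then
$$LV^+_{\NS}\asymp K\qquad\text{and}\qquad LV_{\NS}\asymp\sqrt{\frac{NK}{\log K}}.$$
Moreover, as $n\to\infty$,
$$LV^+_{\NS}(n,n)=\Big(\frac12+o(1)\Big)\frac{n\log\log n}{\log n}.$$
\end{theorem}

Thus, for $N=K$, neither the upper nor the lower bound in \cite{APV} has the right order.

The motivation for (\ref{old}) was a comparison with quantum mechanics. It is known that $LV_{\cQ}(N,K)=O(\min\{N,K\})$ \cite{JP} and that $LV_{\cQ}(N,K)\leq2N-1$ \cite{Loubenets}. The dependence on $K$ is optimal up to a factor $\log^2K$ \cite{BRSW}. In terms of $N$, the best earlier lower bounds we know of are of order $\sqrt N$ up to logarithms \cite{JP,Regev}; see also \cite{PV}. The authors of \cite{APV} left open whether the linear bound is attained, and considered it very plausible that the largest quantum and non-signalling violations are comparable. Our second result shows that, for games with a given number of inputs, they are in fact equal.

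\begin{theorem}\label{thm:equal}
Fix $N_1,N_2$ and take suprema over the numbers of outputs. Then
$$\sup LV^+_{\cQ}=\sup LV^+_{\NS}=\frac{N_1N_2}{N_1+N_2-1}$$
and
$$\frac{2N_1N_2}{N_1+N_2-1}-1\leq\sup LV_{\cQ}\leq\sup LV_{\NS}\leq\frac{2N_1N_2}{N_1+N_2-2}-1.$$
\end{theorem}

The two ends of the last chain differ by at most $4/3$, and both are $N+O(1)$ when $N_1=N_2=N$. For $N_1=N_2=2$, the quantum ratio $4/3$ for games was known from the CGLMP inequalities \cite{ZRGW} (see \cite{AHQ} for the formulation as a game).

The games behind Theorem \ref{thm:equal} have a very large number of outputs. At the price of a constant factor, polynomially many are enough.

\begin{theorem}\label{thm:poly}
Let $0<\delta\leq1$ and $N\geq2$. There is a game $G$ with $N$ inputs and at most $4N^{6+\delta}$ outputs per party such that
$$\omega_{\cQ}(G)=1\qquad\text{and}\qquad\omega_{\cL}(G)\leq\frac{700}{\delta N}.$$
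\end{theorem}

With few outputs, on the other hand, the two violations are not comparable.

\begin{theorem}\label{thm:gap}
For all $N$ and $K$, we have $LV_{\cQ}(N,K)\leq102\,N^{1/2}K^{1/4}$.
\end{theorem}

For instance, $LV_{\cQ}(n,n)=O(n^{3/4})$, whereas $LV_{\NS}(n,n)=n^{1-o(1)}$. More generally, let $K=\lceil N^\gamma\rceil$. Then $LV_{\NS}/LV_{\cQ}$ grows at least like a power of $N$ if $0<\gamma<2$, and it stays bounded if $\gamma>6$. We do not know what happens for $2\leq\gamma\leq6$.

Section \ref{sec:prel} collects two auxiliary estimates. In Section \ref{sec:upper} we reduce arbitrary non-signalling distributions to those given by permutations, and deduce the upper bounds in Theorem \ref{thm:NS}. The lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:many} contains the proofs of Theorems \ref{thm:equal} and \ref{thm:poly}, and Section \ref{sec:few} that of Theorem \ref{thm:gap}.

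\section{Preliminaries}\label{sec:prel}

The quantities $LV_{\mathcal A}$ and $LV^+_{\mathcal A}$ are non-decreasing in each of the four parameters. Indeed, no value changes if we add an input with zero coefficients or duplicate an output.

The space $\ell_\infty^N(\ell_1^K)$ is $\R^{NK}$ with the norm $\|f\|=\max_x\sum_a|f(x,a)|$. We will use the injective tensor norm
\begin{equation}\label{eps}
\|M\|_\epsilon=\sup_{\|f\|,\|g\|\leq1}|\langle M,f\otimes g\rangle|=\max_{a_x\in[K_1],\ \eta_x=\pm1}\ \sum_y\max_b\Big|\sum_x\eta_xM_{x,y}^{a_x,b}\Big|.
\end{equation}
Its relation with the classical value is essentially contained in \cite{JP}. We include a short proof.

\begin{lemma}\label{lem:eps}
For every $M$ there is a tensor $M'$ such that $\langle M',P\rangle=\langle M,P\rangle$ for all $P\in\NS$ and $\|M'\|_\epsilon\leq9\,\omega_{\cL}(M)$.
\end{lemma}

\begin{proof}
For each party, define a linear map of norm at most $3$ by
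$$(\Pi f)(x,a)=f(x,a)+\one_{a=1}\sum_{a'}\big(f(1,a')-f(x,a')\big).$$
The map $\Pi\otimes\Pi$ fixes every $P\in\NS$, so $M'=(\Pi\otimes\Pi)^*M$ agrees with $M$ on $\NS$.

Let $\|f\|\leq1$ and $h=\Pi f/3$. The sum $s=\sum_ah(x,a)$ does not depend on $x$. For each $x$, add $\frac12(1-\sum_a|h(x,a)|)$ to the entry $(x,1)$ of both the positive and the negative part of $h$. This gives $h=\frac{1+s}2h_1-\frac{1-s}2h_2$, where $h_1(x,\cdot)$ and $h_2(x,\cdot)$ are probability vectors. Hence, for $\|f\|,\|g\|\leq 1$, the tensor $\frac19\Pi f\otimes\Pi g$ lies in the convex hull of $\cL\cup-\cL$.
\end{proof}

Next, let $j_1,\dots,j_n$ be uniform elements of $[L]$ and let $\eta_1,\dots,\eta_n$ be uniform signs, all independent. Put
$$n_j=|\{x:j_x=j\}|,\qquad S_j=\sum_{x:j_x=j}\eta_x,$$
$$\mu(n,L)=\E\max_jn_j,\qquad\nu(n,L)=\E\max_j|S_j|.$$
Thus $\mu(n,L)$ is the expected maximal load when $n$ balls are thrown into $L$ bins. Clearly
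\begin{equation}\label{munu}
\mu(n,L)\geq\max\{\nu(n,L),\,n/L\}.
\end{equation}
It is classical \cite{Gonnet,RS} that, if $L\to\infty$ and $n/L$ tends to a positive constant, then
\begin{equation}\label{load}
\mu(n,L)=(1+o(1))\frac{\log L}{\log\log L}.
\end{equation}
We also need an estimate for $\nu$ which is uniform in both parameters.

\begin{lemma}\label{lem:bins}
There is a universal constant $c>0$ such that
$$\nu(N,6K)\geq\begin{cases}c\,\log K\big/\log\frac{eK\log K}{N}&\text{if }N\leq K\log K,\\[3pt] c\,\sqrt{(N\log K)/K}&\text{if }N\geq K\log K.\end{cases}$$
\end{lemma}

\begin{proof}
Write $h=\log K$, $L=6K$ and $\theta=N/L$. The function $\nu(\cdot,L)$ is non-decreasing by Jensen's inequality and subadditive by the triangle inequality. So, if $n$ is a Poisson variable of mean $N$,
$$\E\,\nu(n,L)\leq\E\lceil n/N\rceil\,\nu(N,L)\leq2\nu(N,L).$$
With this random number of balls, the $S_j$ are independent copies of a variable $S$, the difference of two independent Poisson variables of mean $\theta/2$. In particular $\E S^2=\theta$ and $\E S^4=3\theta^2+\theta$. By independence,
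\begin{equation}\label{tail}
\Prob(S\geq t)\geq1/K\quad\Longrightarrow\quad\nu(N,L)\geq t/4.
\end{equation}

Suppose that $N\leq Kh$. Let $u=\log(eKh/N)\geq1$, so that $\theta=he^{1-u}/6$, and let $t=\lfloor h/(4u)\rfloor$. If $t=0$, the bound $\nu(N,L)\geq\nu(1,L)=1$ is enough. Otherwise $\theta/(2t)\geq ue^{1-u}/3\geq e^{-2u}$, and
$$\Prob(S=t)\geq e^{-\theta}\frac{(\theta/2)^t}{t!}\geq e^{-h/6-2ut}\geq e^{-h}.$$
Now (\ref{tail}) gives the claim.

Suppose that $N\geq Kh$, so that $\theta\geq h/6$. If $h<6$, it suffices to note that $\E|S|\geq(\E S^2)^{3/2}(\E S^4)^{-1/2}$, which is at least a constant times $\sqrt\theta$. If $h\geq6$, write $S$ as a sum of $r=\lfloor h/6\rfloor$ independent variables of the same kind, each of variance $v=\theta/r\geq1$. By symmetry and the Paley--Zygmund inequality applied to the square, each of them is at least $\sqrt v/2$ with probability at least $\frac12\cdot\frac9{16}\cdot\frac14>e^{-3}$. Hence $\Prob(S\geq\sqrt{r\theta}/2)\geq e^{-3r}\geq1/K$, and we apply (\ref{tail}) again.
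\end{proof}

\section{The non-signalling upper bounds}\label{sec:upper}

In this section $N=\min\{N_1,N_2\}$ and $K=\min\{K_1,K_2\}$. Given an integer $s\geq2$, we put
$$L=s(s+1)K,\qquad\kappa_s=\frac{s}{s+1}\Big(1-\frac1{2\sqrt s}\Big).$$
We first show that little is lost if the outputs are functions of two uniform labels in $[L]$ which determine each other.

\begin{lemma}\label{lem:perm}
Let $G\geq0$ and $P\in\NS$. There are maps $\alpha_x:[L]\to[K_1]$, $\beta_y:[L]\to[K_2]$ and permutations $\pi_{xy}$ of $[L]$ such that the numbers $w_{xy}(j)=G_{x,y}^{\alpha_x(\pi_{xy}(j)),\,\beta_y(j)}$ satisfy
$$\frac1L\sum_{x,y,j}w_{xy}(j)\geq\kappa_s\langle G,P\rangle.$$
\end{lemma}

\begin{proof}
The statement is symmetric in the two parties, so we may assume that $K=K_1$. Let $T=s^2K$ and $m_{xa}=\lfloor Tp_x(a)\rfloor+s$. Since $\sum_am_{xa}\leq L$, there is a map $\alpha_x$ which takes each value $a$ at least $m_{xa}$ times. Choose the values $\beta_y(j)$ independently, with law $q_y$.

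Fix $x$ and $y$. For $j\leq T$, draw $a_j$ from the conditional law of Alice's output given that Bob's output is $\beta_y(j)$, so that the pairs $(a_j,\beta_y(j))$ are independent with law $P(\cdot,\cdot|x,y)$. For each $a$, consider the indices $j\leq T$ with $a_j=a$. Keep them all if there are at most $m_{xa}$ of them, and otherwise keep $m_{xa}$ of them chosen uniformly at random. There is then a permutation $\pi_{xy}$ with $\alpha_x(\pi_{xy}(j))=a_j$ for every kept index $j$.

Condition on $(a_j,\beta_y(j))=(a,b)$ and let $m=m_{xa}$. The number $Z$ of other indices with value $a$ is binomial with parameters $T-1$ and $p_x(a)$. Thus $\operatorname{Var}Z\leq\E Z\leq m-1$, and $j$ is discarded with probability
$$\E\frac{(1+Z-m)_+}{1+Z}\leq\frac{\E(Z-\E Z)_+}{m}\leq\frac{\sqrt{\operatorname{Var}Z}}{2m}\leq\frac1{2\sqrt s}.$$
Since $G\geq0$ and $T/L=s/(s+1)$, the required inequality holds in expectation. So it holds for some outcome of the random choices.
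\end{proof}

The next lemma introduces weights in the balls and bins experiment of Section \ref{sec:prel}.

\begin{lemma}\label{lem:weights}
Let $w_x(j)\geq0$ for $x\in[n]$ and $j\in[L]$, and put $W=\frac1L\sum_{x,j}w_x(j)$. Then
$$\E\max_j\sum_{x:j_x=j}w_x(j)\geq\frac{\mu(n,L)}nW,\qquad\E\max_j\Big|\sum_{x:j_x=j}\eta_xw_x(j)\Big|\geq\frac{\nu(n,L)}nW.$$
\end{lemma}

\begin{proof}
Let $J$ be an index maximizing $|S_j|$, with ties broken uniformly at random. The second expectation in the statement is at least
$$\E\Big[\operatorname{sgn}(S_J)\sum_{x:j_x=J}\eta_xw_x(J)\Big]=\sum_{x,j}w_x(j)\,\E\big[\operatorname{sgn}(S_j)\,\eta_x\one_{j_x=j=J}\big].$$
By symmetry, the $nL$ expectations on the right are equal. Their sum is $\E|S_J|=\nu(n,L)$, which proves the second inequality. The first one is obtained in the same way, with every sign replaced by $1$.
\end{proof}

\begin{proposition}\label{prop:upper}
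For every $s\geq2$,
$$LV^+_{\NS}\leq\frac{N}{\kappa_s\,\mu(N,L)}\qquad\text{and}\qquad LV_{\NS}\leq\frac{9N}{\kappa_s\,\nu(N,L)}.$$
\end{proposition}

\begin{proof}
We may assume that $N=N_1$. Let $G\geq0$ and $P\in\NS$, and apply Lemma \ref{lem:perm}. The players share independent uniform labels $i_x\in[L]$, and Alice answers $\alpha_x(i_x)$. For fixed $y$, the indices $j_x=\pi_{xy}^{-1}(i_x)$ are independent and uniform. If Bob answers $\beta_y(j)$, then the input $y$ contributes at least $\sum_{x:j_x=j}w_{xy}(j)$ to the value. He chooses the best $j$, and Lemma \ref{lem:weights} gives $\omega_{\cL}(G)\geq\kappa_s\mu(N,L)\langle G,P\rangle/N$.

For a general $M$, take for $G$ the tensor of absolute values of its coefficients. By (\ref{eps}),
$$\|M\|_\epsilon\geq\sum_y\E\max_j\Big|\sum_x\eta_xZ_{xy}(j)\Big|,\qquad Z_{xy}(j)=M_{x,y}^{\alpha_x(i_x),\,\beta_y(j)}.$$
Fix $y$ and the labels $i_x$. The law of the signs $\eta_x$ is unchanged if we multiply them by $\zeta_{j_x}$, where $\zeta_1,\dots,\zeta_L$ are further independent uniform signs. For every $j$,
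$$\E_\zeta\Big|\sum_x\zeta_{j_x}\eta_xZ_{xy}(j)\Big|\geq\Big|\E_\zeta\,\zeta_j\sum_x\zeta_{j_x}\eta_xZ_{xy}(j)\Big|=\Big|\sum_{x:j_x=j}\eta_xZ_{xy}(j)\Big|.$$
Each $x$ occurs in exactly one of the sums on the right, and $|Z_{xy}(j_x)|=w_{xy}(j_x)$. Absorbing the sign of $Z_{xy}(j_x)$ into $\eta_x$, we obtain
$$\|M\|_\epsilon\geq\sum_y\E\max_j\Big|\sum_{x:j_x=j}\eta_xw_{xy}(j)\Big|\geq\frac{\kappa_s\,\nu(N,L)}{N}\,\langle G,P\rangle.$$
Since $\langle G,P\rangle\geq|\langle M,P\rangle|$, it remains to apply this to the tensor $M'$ of Lemma \ref{lem:eps}.
\end{proof}

When $N_1=N_2=K$ we gain a factor of $2$ by letting both players adapt their answers.

\begin{proposition}\label{prop:diag}
We have $LV^+_{\NS}(n,n)\leq(\frac12+o(1))\,n\log\log n/\log n$.
\end{proposition}

\begin{proof}
Fix $s$, apply Lemma \ref{lem:perm}, and let $m=\lfloor n/s\rfloor$. Choose independent uniform $m$-element sets $X_0$ and $Y_0$ of Alice's and Bob's inputs. Each input in these sets gets an independent uniform label and is answered through $\alpha_x$ or $\beta_y$. Each $y\notin Y_0$ is answered optimally against $X_0$, and each $x\notin X_0$ optimally against $Y_0$.

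The sets $X_0\times Y_0^c$ and $X_0^c\times Y_0$ are disjoint, and a given pair $(x,y)$ lies in their union with probability $2\frac mn(1-\frac mn)$. Applying Lemma \ref{lem:weights} to both of them, we get
$$\omega_{\cL}(G)\geq\frac2n\Big(1-\frac1s\Big)\kappa_s\,\mu(m,L)\,\langle G,P\rangle.$$
Now let $n\to\infty$ using (\ref{load}), and then let $s\to\infty$.
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

For games we use the random construction of \cite[Section 4]{APV}, with a sharper estimate of the classical value. For general tensors we use a signed variant of it. By monotonicity, we may assume that both parties have $N$ inputs and $K$ outputs. Put $h=\log K$. Recall that, by Jensen's inequality, any random variables $Z_1,\dots,Z_R$ satisfy
\begin{equation}\label{max}
\E\max_iZ_i\leq\lambda^{-1}\Big(\log R+\max_i\log\E e^{\lambda Z_i}\Big)\qquad(\lambda>0).
\end{equation}

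\medskip
\noindent\textbf{Games.}
Identify the outputs with $\mathbb Z_K$, choose $c_{xy}\in\mathbb Z_K$ independently and uniformly, and let $G_{x,y}^{a,b}=\one_{a+b=c_{xy}}$. The distribution $G/K$ is non-signalling, so $\omega_{\NS}(G)\geq N^2$. The value of each of the $K^{2N}$ deterministic strategies is binomial with parameters $N^2$ and $1/K$. By (\ref{max}),
$$\E\,\omega_{\cL}(G)\leq\lambda^{-1}\big(2Nh+N^2e^\lambda/K\big).$$
Therefore
\begin{equation}\label{lowgames}
LV^+_{\NS}(N,K)\geq\frac{\lambda N}{2h+Ne^\lambda/K}\qquad\text{for every }\lambda>0.
\end{equation}

\medskip
\noindent\textbf{General tensors.}
Assume that $N\geq Kh$ and let $k=\lfloor K/2\rfloor\geq K/3$. Take outputs in $\mathbb Z_{2k}$, choose $c_{xy}\in\mathbb Z_{2k}$ independently and uniformly, and let
$$M_{x,y}^{a,b}=\one_{a+b=c_{xy}}-\one_{a+b=c_{xy}+k}.$$
As before, $\omega_{\NS}(M)\geq N^2$. Adding $k$ to all of Alice's outputs changes the sign of the value, so the absolute value in $\omega_{\cL}(M)$ can be dropped. The value of a deterministic strategy is a sum of $N^2$ independent variables, each with moment generating function $1+(\cosh\lambda-1)/k$. This is at most $e^{3\lambda^2/K}$ for $0<\lambda\leq1$. Taking $\lambda=\sqrt{Kh/N}$ in (\ref{max}), we get $\E\,\omega_{\cL}(M)\leq5N\sqrt{Nh/K}$. Hence
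\begin{equation}\label{lowgeneral}
LV_{\NS}(N,K)\geq\frac15\sqrt{NK/h}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
The upper bounds follow from Proposition \ref{prop:upper} with $s=2$, Lemma \ref{lem:bins} and (\ref{munu}), and from Proposition \ref{prop:diag} for the last assertion.

If $N\leq Kh$, the choice $\lambda=\log(eKh/N)$ in (\ref{lowgames}) gives $LV_{\NS}\geq LV^+_{\NS}\geq\lambda N/((2+e)h)$. If $N\geq Kh$, the choice $\lambda=1$ gives $LV^+_{\NS}\geq K/(2+e)$, and (\ref{lowgeneral}) covers general tensors. Finally, if $N=K=n$, we choose $e^\lambda=\log n/\log\log n$. The right-hand side of (\ref{lowgames}) is then $(\frac12+o(1))\,n\log\log n/\log n$.
\end{proof}

\section{Quantum violations with many outputs}\label{sec:many}

We regard the pairs $(x,y)$ as the edges of a complete bipartite graph. In the games of this section the referee chooses an edge uniformly, so that $G_{x,y}^{a,b}$ is $1/(N_1N_2)$ if the answers are accepted and $0$ otherwise. The \emph{winning graph} of a deterministic strategy is the set of edges on which it is accepted. Our aim is to force every winning graph to be sparse.

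The first construction runs the chained Bell test of Pearle \cite{Pearle} and Braunstein and Caves \cite{BC} many times on every cycle. Unlike in parallel repetition, all the runs use the same pair of inputs.

\begin{proposition}\label{prop:forest}
For every $\delta>0$ there is a game $G$ with $N_1$ and $N_2$ inputs such that $\omega_{\cQ}(G)\geq1-\delta$ and every winning graph is a forest.
\end{proposition}

\begin{proof}
For each cycle $C$ of the complete bipartite graph, fix a cyclic enumeration $v_1,\dots,v_m$ of its vertices, where $m=|C|\geq4$. Consider the following constraints on bits placed at these vertices: the bits at the ends of $v_iv_{i+1}$ are equal for $i<m$, and the bits at the ends of $v_mv_1$ are different. Every assignment of bits violates at least one of them.

Let $k$ be a large integer. An output consists of one bit for each pair $(C,l)$, where $C$ is a cycle and $l\in[k]$. The referee accepts on the edge $(x,y)$ if, for every cycle $C$ through it, the constraint of $C$ on this edge is violated for fewer than $k/|C|$ values of $l$.

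A deterministic strategy produces at least $k$ violations on each cycle $C$. Some edge of $C$ carries at least $k/|C|$ of them and is lost. Hence the winning graph contains no cycle.

Quantum players share a state $(|00\rangle+|11\rangle)/\sqrt2$ for each $(C,l)$. A player whose input is the vertex $v_i$ of $C$ measures the corresponding qubit in the standard basis rotated by the angle $i\pi/(2m)$. A player whose input is not on $C$ outputs $0$. Measurements at angles $\varphi$ and $\varphi'$ give different bits with probability $\sin^2(\varphi-\varphi')$. So on every edge of $C$ the constraint is violated with probability
$$\sin^2\frac{\pi}{2m}\leq\frac{\pi^2}{4m^2}<\frac1m,$$
independently for different $l$. As there are finitely many cycles, the law of large numbers shows that the acceptance probability tends to $1$ as $k\to\infty$.
\end{proof}

For the converse we use the fact that a non-signalling distribution can be reproduced classically on a tree. Related ideas appear in local models for inefficient detectors \cite{MP} and in approximation algorithms for constraint satisfaction problems of bounded degree \cite{LM}.

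\begin{proof}[Proof of Theorem \ref{thm:equal}]
Put $\gamma=(N_1+N_2-1)/(N_1N_2)$. A forest on $N_1+N_2$ vertices has at most $N_1+N_2-1$ edges, so the game of Proposition \ref{prop:forest} satisfies $\omega_{\cL}(G)\leq\gamma$. Let $M$ be obtained by subtracting $\gamma/(2N_1N_2)$ from every coefficient of $G$. Then $\langle M,P\rangle=\langle G,P\rangle-\gamma/2$, so $\omega_{\cL}(M)\leq\gamma/2$ and $\omega_{\cQ}(M)\geq1-\delta-\gamma/2$. Letting $\delta\to0$ gives both lower bounds.

Now let $P\in\NS$. Choose $(x_0,y_0)$ uniformly and draw $(a_{x_0},b_{y_0})$ from $P(\cdot,\cdot|x_0,y_0)$. Then, independently, draw $b_y$ for each $y\neq y_0$ from $P(\cdot,\cdot|x_0,y)$ conditioned on $a_{x_0}$, and draw $a_x$ for each $x\neq x_0$ from $P(\cdot,\cdot|x,y_0)$ conditioned on $b_{y_0}$. The pair $(a_x,b_y)$ has law $P(\cdot,\cdot|x,y)$ whenever $x=x_0$ or $y=y_0$, which happens with probability $\gamma$. The resulting classical distribution dominates $\gamma P$ entrywise. Hence $LV^+_{\NS}\leq1/\gamma$.

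Repeat the construction, but draw $a_{x_0}$ and $b_{y_0}$ independently from $p_{x_0}$ and $q_{y_0}$. Now $(a_x,b_y)$ has law $P(\cdot,\cdot|x,y)$ if exactly one of the equalities $x=x_0$, $y=y_0$ holds, and it has law $p_x\otimes q_y$ otherwise. Therefore
$$\gamma'P+(1-\gamma')\,p\otimes q\in\cL,\qquad\gamma'=\frac{N_1+N_2-2}{N_1N_2}.$$
Since $p\otimes q\in\cL$, every $M$ satisfies $\gamma'|\langle M,P\rangle|\leq(2-\gamma')\,\omega_{\cL}(M)$. This is the remaining bound.
\end{proof}

To reduce the number of outputs, we use an analogue of the Mermin--Peres magic square \cite{Mermin,Peres} over a field $\F_q$, where $q$ is a power of $2$. The inputs are $x,y\in\F_q$, the outputs are $a=(a_0,a_1)$ and $b=(b_0,b_1)$ in $\F_q^2$, and the referee accepts if
\begin{equation}\label{rule}
a_0+a_1y^2+b_0+b_1x^2=xy.
\end{equation}
This rule is symmetric in the two players. Without the terms in $a_1$ and $b_1$ it would be the game $\mathrm{CHSH}_q$, whose classical value was related to incidence bounds by Bavarian and Shor \cite{BS}.

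\begin{lemma}\label{lem:perfect}
There is a quantum strategy which satisfies (\ref{rule}) with probability one for all $x,y\in\F_q$.
\end{lemma}

\begin{proof}
Let $\chi(z)=(-1)^{\operatorname{Tr}z}$, where $\operatorname{Tr}:\F_q\to\F_2$ is the trace. This is a non-trivial additive character, and $\chi(z^2)=\chi(z)$. In the Hilbert space with orthonormal basis $(e_{s,t})_{s,t\in\F_q}$, consider the real vectors
$$\phi_x^a=\frac1q\sum_{s,t}\chi(x^2st+a_0s+a_1t)\,e_{s,t},\qquad\xi_y^b=\frac1{\sqrt q}\sum_s\chi(b_0s)\,e_{s,\,y^2s+b_1}.$$
By the orthogonality of characters, $(\phi_x^a)_a$ and $(\xi_y^b)_b$ are orthonormal bases for each $x$ and $y$. Measuring the maximally entangled state in these bases gives $P(a,b|x,y)=q^{-2}\langle\phi_x^a,\xi_y^b\rangle^2$. Since $\chi(x^2y^2s^2)=\chi(xys)$,
$$\langle\phi_x^a,\xi_y^b\rangle=q^{-3/2}\chi(a_1b_1)\sum_s\chi\big(s(xy+a_0+a_1y^2+b_0+b_1x^2)\big).$$
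This vanishes unless (\ref{rule}) holds.
\end{proof}

Given a set $S\subset\F_q$ of Bob's inputs and answers $b:S\to\F_q^2$, let $R(S,b)$ be the set of those $x\in\F_q$ for which some answer $a$ is accepted against at least three elements of $S$.

\begin{lemma}\label{lem:three}
We have $|R(S,b)|\leq2\binom{|S|}3$.
\end{lemma}

\begin{proof}
If $(x,a)$ is accepted against distinct $y_1,y_2,y_3\in S$, then the $3\times3$ matrix with rows
$$\big(1,\ \ y_i^2,\ \ b_0(y_i)+xy_i+x^2b_1(y_i)\big)$$
is singular. Its determinant is a polynomial in $x$ of degree at most $2$. The coefficient of $x$ is a non-zero Vandermonde determinant, so each triple accounts for at most two values of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $q$ be the power of $2$ with $N^{3+\delta/2}\leq q<2N^{3+\delta/2}$, so that the number of outputs is $q^2\leq4N^{6+\delta}$. Let $r=\lceil4(6+\delta)/\delta\rceil\leq29/\delta$. Since $N^3/q\leq q^{-\delta/(6+\delta)}$, we have $(N^3/q)^r\leq q^{-4}$.

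We first find a set $X\subset\F_q$ of size $N$ such that
\begin{equation}\label{sparse}
|R(S,b)\cap X|\leq r|S|\qquad\text{for all $(S,b)$ with }|S|\leq N.
\end{equation}
Choose $X$ uniformly at random. For fixed $(S,b)$ with $|S|=s\geq1$, Lemma \ref{lem:three} bounds the probability of failure by
$$\binom{|R(S,b)|}{rs}\Big(\frac Nq\Big)^{rs}\leq\Big(\frac{es^2N}{3rq}\Big)^{rs}\leq\Big(\frac{N^3}q\Big)^{rs}\leq q^{-4s}.$$
There are at most $q^{3s}$ such pairs, and $\sum_{s=1}^Nq^{-s}<1$. So a suitable $X$ exists.

Let $G$ be the game with rule (\ref{rule}) and inputs uniform in $X\times X$. By Lemma \ref{lem:perfect}, $\omega_{\cQ}(G)=1$. Suppose that some winning graph has more than $24rN$ edges. Successively deleting vertices of degree at most $12r$ leaves a non-empty subgraph in which all degrees exceed $12r$. Let $A$ and $B$ be its vertex sets on Alice's and Bob's side. By the symmetry of the game, we may assume that $|A|\geq|B|$.

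Form $S\subset B$ by keeping each vertex independently with probability $1/(2r)$, and let $b$ be given by Bob's answers on $S$. The number of neighbours in $S$ of a vertex $x\in A$ is binomial with some mean $m\geq6$. By Chebyshev's inequality, it is at most $2$ with probability at most $m/(m-2)^2\leq3/8$. Hence
$$\E\big(|R(S,b)\cap X|-r|S|\big)\geq\frac58|A|-\frac12|B|>0,$$
contradicting (\ref{sparse}). We conclude that $\omega_{\cL}(G)\leq24r/N\leq700/(\delta N)$.
\end{proof}

\section{Quantum violations with few outputs}\label{sec:few}

A quantum distribution also defines correlations between two measurements of the same party. Such correlations were used, for instance, by Dinur, Steurer and Vidick \cite{DSV} to study projection games. We will use them to produce classical strategies for Alice.

\begin{lemma}\label{lem:vectors}
Let $P\in\cQ$. There are vectors $u_{xa}$, $v_{yb}$ in a real Hilbert space, with pairwise non-negative inner products, and a unit vector $\Omega$ such that
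$$P(a,b|x,y)=\langle u_{xa},v_{yb}\rangle,\qquad\sum_au_{xa}=\sum_bv_{yb}=\Omega\quad\text{for all }x,y.$$
\end{lemma}

\begin{proof}
Take a Schmidt decomposition $\psi=\sum_k\sqrt{\lambda_k}\,e_k\otimes e_k$, compress the POVMs to the closed spans of the Schmidt vectors, and let $\rho=\operatorname{diag}(\lambda_k)$. Then $P(a,b|x,y)=\tr(\rho^{1/2}E_x^a\rho^{1/2}(F_y^b)^T)$. In the space of self-adjoint Hilbert--Schmidt operators, take
$$u_{xa}=\rho^{1/4}E_x^a\rho^{1/4},\qquad v_{yb}=\rho^{1/4}(F_y^b)^T\rho^{1/4},\qquad\Omega=\rho^{1/2}.$$
These operators are positive, so their inner products are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma \ref{lem:eps}, and since $72\sqrt2<102$, it is enough to show that
\begin{equation}\label{goal}
|\langle M,P\rangle|\leq8\sqrt2\,N^{1/2}K^{1/4}\|M\|_\epsilon\qquad\text{for all $M$ and all }P\in\cQ.
\end{equation}

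Take vectors as in Lemma \ref{lem:vectors}, and note that $\sum_b\|v_{yb}\|^2\leq\|\Omega\|^2=1$. We use the letters $i,j$ for pairs $(x,a)$, and write $p_i=\langle u_i,\Omega\rangle=p_x(a)$. Since $\|u_i\|^2\leq p_i$, we can discard the indices with $p_i=0$. For each remaining $i$, the numbers
$$p^i_j=\langle u_i,u_j\rangle/p_i,\qquad j=(x,a),$$
form a probability distribution in $a$ for every $x$, just as the numbers $p_j$ do.

Given any such family of distributions $r=(r_j)$, draw the outputs $a_x$ from it independently and put
$$\tau_y(r)=\E\max_b\Big(\sum_x|M_{x,y}^{a_x,b}|^2\Big)^{1/2}.$$
Khintchine's inequality $\|c\|_2\leq\sqrt2\,\E|\sum_x\eta_xc_x|$ \cite{Haagerup} and (\ref{eps}) give $\sum_y\tau_y(r)\leq\sqrt2\|M\|_\epsilon$. As $\sum_ip_i=N$, the numbers
$$T_y=\frac2N\sum_ip_i\big(\tau_y(p)+\tau_y(p^i)\big)$$
satisfy $\sum_yT_y\leq4\sqrt2\|M\|_\epsilon$.

From now on we fix $y$ and write
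$$m_{(x,a)}(b)=|M_{x,y}^{a,b}|,\qquad v_b=v_{yb},\qquad\tau=\tau_y(p),\qquad t_i=2\tau+2\tau_y(p^i).$$
Then $\sum_ip_it_i=NT_y$ and $2\tau\leq T_y$. Inequality (\ref{goal}) will follow from
\begin{equation}\label{goaly}
\sum_{i,b}m_i(b)\langle u_i,v_b\rangle\leq2N^{1/2}K^{1/4}\,T_y.
\end{equation}
If $\tau=0$, the left-hand side vanishes, so assume that $\tau>0$. Call $i$ \emph{heavy} if $\max_bm_i(b)>2\tau$, and \emph{light} otherwise.

\medskip
\noindent\textbf{Heavy indices.}
Draw the $a_x$ from $p$ and let $Z_x=\max_bm_{(x,a_x)}(b)$. Since $\E\max_xZ_x\leq\tau$, with probability at least $1/2$ no $Z_x$ exceeds $2\tau$. By independence,
$$\tau\geq\sum_x\E\big[Z_x\one_{Z_x>2\tau}\big]\,\Prob\big(Z_{x'}\leq2\tau\text{ for all }x'\neq x\big)\geq\frac12\sum_{i\text{ heavy}}p_i\max_bm_i(b).$$
So the heavy indices contribute at most $2\tau\leq T_y$ to the left-hand side of (\ref{goaly}).

\medskip
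\noindent\textbf{Light indices.}
Let $g_i(b)=m_i(b)^2$ if $i$ is light, and $g_i(b)=0$ otherwise. Fix $b$, draw the $a_x$ from a family $r$, and let $V=\sum_xg_{(x,a_x)}(b)$. The summands are independent and lie in $[0,4\tau^2]$, so $\E V^2\leq(\E V)^2+4\tau^2\,\E V$. Also $\E\sqrt V\leq\tau_y(r)$. If $\E V>4\tau^2$, then H\"older's inequality $(\E V)^3\leq(\E\sqrt V)^2\,\E V^2$ yields $\E V\leq2\tau_y(r)^2$. In either case $\E V\leq4\max\{\tau,\tau_y(r)\}^2$. For $r=p$ and $r=p^i$, this gives
\begin{equation}\label{moments}
\sum_jp_jg_j(b)\leq4\tau^2,\qquad\sum_jp^i_jg_j(b)\leq t_i^2.
\end{equation}

Consider the vectors $w_b=\sum_it_i^{-1}g_i(b)\,u_i$. The inner products $\langle u_i,u_j\rangle$ are non-negative and symmetric, and $2t_i^{-1}t_j^{-1}\leq t_i^{-2}+t_j^{-2}$. Hence, by (\ref{moments}),
$$\|w_b\|^2\leq\sum_{i,j}\frac{g_i(b)g_j(b)}{t_i^2}\langle u_i,u_j\rangle=\sum_i\frac{p_ig_i(b)}{t_i^2}\sum_jp^i_jg_j(b)\leq4\tau^2.$$
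It follows that $\sum_b\langle w_b,v_b\rangle\leq2\tau\sum_b\|v_b\|\leq\sqrt K\,T_y$. Finally, by the Cauchy--Schwarz inequality,
$$\Big(\sum_{i\text{ light}}\sum_bm_i(b)\langle u_i,v_b\rangle\Big)^2\leq\Big(\sum_{i,b}t_i\langle u_i,v_b\rangle\Big)\Big(\sum_b\langle w_b,v_b\rangle\Big)\leq NT_y\cdot\sqrt K\,T_y.$$
Together with the bound for the heavy indices, this proves (\ref{goaly}).
\end{proof}

\end{document}
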